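\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}

\begin{document}
\title[Enriques surfaces over arbitrary fields]{Enriques surfaces with finite automorphism group over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Enriques surfaces with smooth K3 cover and finite automorphism group over an arbitrary field of any characteristic. In Picard rank at least $8$ there are exactly $25$ types: the seven known over algebraically closed fields and $18$ new ones. All of them occur over number fields. In Picard rank at least $6$, the automorphism group is finite if and only if every elliptic fibration has finite Mordell--Weil group. The bound $6$ is optimal.
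\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Convention}
Throughout, $k$ is an arbitrary field. An Enriques surface over $k$ is a smooth projective surface $X$ such that $\bar X=X_{\bar k}$ is the quotient of a K3 surface by a free involution. Automorphisms, curves and fibrations of $X$, the Picard rank $\rho=\rho(X)$ and the cone $\Nef(X)$ are all taken over $k$.

\section{Introduction}

Complex Enriques surfaces with finite automorphism group fall into seven types, by work of V.~V.~Nikulin \cite{Ni2} and S.~Kond\=o \cite{Ko}. G.~Martin \cite{Ma} proved that no other type occurs over any algebraically closed field, provided that the K3 cover is smooth. He also showed that the automorphism group is finite exactly when all elliptic fibrations have finite Mordell--Weil group. The necessity of this condition is due to I.~Dolgachev \cite{Do}. The remaining surfaces in characteristic $2$ were classified in \cite{KKM,KS}, and those of zero entropy in \cite{MMV}.

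All these results assume $k=\bar k$. Over other fields the Picard rank may be less than $10$, and $\Aut(X)$ may be finite although $\Aut(\bar X)$ is not. General finiteness theorems over such fields were proved for K3 surfaces by M.~Bright, A.~Logan and R.~van Luijk \cite{BLL}, and the cone conjecture for Enriques surfaces over perfect fields by S.~Brandhorst, Martin and T.~Schnieders \cite{BMS}. They do not say which surfaces have finite automorphism group. This is the question treated here.

Put $L=\Num(\bar X)$. A \emph{root} is a vector of square $-2$. It is \emph{nodal} if it lies in the orbit of a $(-2)$-curve under the group generated by the reflections in $(-2)$-curves. Nikulin's \emph{root invariant} $\Delta\subset L/2L$ is the set of classes of nodal roots, and it has an ADE type. Let $\Gamma\subset \mathrm O(L)$ be the image of the Galois group, and put
\[
N=L^\Gamma,\qquad R=N^\perp .
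\]
Then $R$ is a root lattice of rank $10-\rho$. The \emph{type} of $X$ is the triple $(L,\Delta,R)$ up to isometry. It determines the cone $\Nef(X)\subset N_\R$. An elliptic fibration of $X$, whose base may be a conic, is \emph{extremal} if the Jacobian of its generic fiber has finitely many rational points.

\begin{main}
Let $X$ be an Enriques surface with smooth K3 cover over any field.
\begin{enumerate}
\item If $\rho(X)\ge 6$, the following are equivalent:
\begin{enumerate}
\item $\Aut(X)$ is finite.
\item All elliptic fibrations of $X$ are extremal.
\item $\Nef(X)$ is a rational polyhedral cone.
\item The set of integral curves of negative square on $X$ is finite and non-empty.
\end{enumerate}
\item If $\rho(X)\ge 8$, then $\Aut(X)$ is finite if and only if $X$ has one of the $25$ types in Table~\ref{types}. Each type occurs over a number field.
\item The bound in {\rm(1)} is optimal. There is an Enriques surface of Picard rank $5$ over a number field which has elliptic fibrations, all of them extremal, and whose automorphism group is infinite.
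\end{enumerate}
\end{main}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|p{9.3cm}|c|}
\hline
$\rho$ & $R$ & ADE type of $\Delta$ & Number\\ \hline\hline
$10$ & $0$ & $E_8+A_1$ (I), $D_9$ (II), $D_8+2A_1$ (III), $2D_5$ (IV), $E_7+A_2+A_1$ (V), $E_6+A_4$ (VI), $A_9+A_1$ (VII) & $7$\\ \hline
$9$ & $A_1$ & $E_8$, \ $E_7+A_2$, \ $D_8+A_1$, \ $A_9$, \ $D_6+A_3+A_1$, \ $2A_5$ & $6$\\ \hline
$8$ & $A_2$ & $E_7$, \ $E_7+A_1$, \ $A_7+A_2$ & $3$\\ \hline
$8$ & $2A_1$ & $D_8$ (two types), \ $D_7+2A_1$, \ $D_6+A_3$, \ $D_5+D_4$, \ $D_9$, \ $2D_5$, \ $D_8+2A_1$ (two types) & $9$\\ \hline
\end{tabular}
\medskip
\caption{Classification. The position of $\Delta$ relative to $R$ is part of the type and is given in \S\ref{high}.}
\label{types}
\end{table}

The first row is the classification of \cite{Ma}. The last four types in the table are forms of the types II, III and IV. For the other $14$ new types, $\Aut(\bar X)$ is infinite. We do not list the types with $\rho=6,7$, but (1) reduces the finiteness of $\Aut(X)$ to a finite check in $L/2L$, see \S\ref{walls}. Nor do we determine the groups $\Aut(X)$, or the positive characteristics in which each new type exists. The same bound $6$ appears in Nikulin's criterion for K3 surfaces over algebraically closed fields \cite{Ni3}.

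We describe $\Nef(X)$ as a chamber of a Galois-invariant Weyl group, as in \cite{BLL}, and use the root invariant as in \cite{Ni2,BG}. The main task is to show that this chamber has finite volume when all fibrations are extremal. We do this in two ways. The first tiles the chamber by cells on which a finite reflection group acts transitively. The second produces an invariant vector from a piecewise linear function, an idea taken from the Weyl vectors of R.~Borcherds \cite{Bo}. Some of the polyhedra obtained in the second way are related to those of S.~Mukai which appear in \cite{Ko2}. Periods are used only for the existence statements.

In \S\ref{prelim} we set up these tools. In \S\S\ref{dp}--\ref{odd} we treat Picard ranks $6$ and $7$, and in \S\ref{high} Picard ranks $8$ and $9$. We assemble the results in \S\ref{class}. In \S\ref{exist} we construct the surfaces and prove (3).

\section{Preliminaries}\label{prelim}

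\subsection{Root invariants and Galois actions}
Root lattices are negative definite. In a negative definite space we write $\langle x,y\rangle=-x.y$ and call $\langle x,x\rangle$ the \emph{norm}. We write $x_N$ and $x_R$ for the orthogonal projections of $x$.

The space $V=L/2L$ carries the quadratic form $q(x)=x^2/2 \bmod 2$. We use the same letter for a vector and its class. A set of non-isotropic vectors of $V$ is \emph{closed} if it contains $\delta+\delta'$ whenever it contains $\delta,\delta'$ with $\delta.\delta'=1$.

Let $u\in V$ be non-zero and isotropic. Then $u^\perp/u\cong E_8/2E_8$, and we identify its non-isotropic vectors with the roots of $E_8$ up to sign. We call $\delta\in\Delta$ \emph{$u$-double} if $\delta+u\in\Delta$. The $u$-double classes map onto a root subsystem $T_u\subset E_8$. A class in $\Delta\cap u^\perp$ that has odd product with a $u$-double class is $u$-double. The \emph{double} of a subsystem $T\subset E_8$ is its preimage in $u^\perp$. The double of $A_n$ has type $D_{n+1}$, where $D_2=2A_1$ and $D_3=A_3$.

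The lattice $L_u=\{x\in L: x.u\text{ even}\}$ is the even sublattice of an odd unimodular lattice $I\cong I_{1,9}$. Modulo $2L$, we have $2x\equiv u$ for every $x\in I$ of odd square, and characteristic vectors of $I$ are congruent to $0$ or $u$. By \cite{Vi}, the Coxeter diagram of $I$ consists of $\tilde E_8$ and a $(-1)$-vector, attached by an edge with label $4$. Hence the chambers of the roots of $L_u$, like those of the roots of $L$, are simplicial cones.

\begin{lemma}\label{delta}
A root is nodal if and only if its class lies in $\Delta$. The set $\Delta$ is closed, and it is the injective image of the roots, up to sign, of an ADE lattice under a linear map preserving $q$. Each $T_u$ has at most two components, and these are of type $A$.
\end{lemma}

\begin{proof}
The first two statements are due to Nikulin, see \cite[\S\S2--3]{BG}. We recall the argument, which also works in characteristic $2$. Let $\pi:\tilde X\to\bar X$ be the K3 cover. Then $\pi^*L$ is the invariant part of $\Pic(\tilde X)$. The anti-invariant classes $v$ that are congruent modulo $2$ to some $\pi^*\delta$ form an even negative definite lattice for the form $v.v'/2$, and $v\mapsto\delta\in V$ preserves $q$. The map is injective on roots up to sign, since there is no anti-invariant $(-2)$-class. Its image on roots is closed. A root $\delta\in L$ has class in this image exactly when $\pi^*\delta$ is the sum of a $(-2)$-class and its conjugate. Such roots are effective up to sign, include the $(-2)$-curves, and are stable under their own reflections. So they are the nodal roots.

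For the last statement, we apply nodal reflections and assume that $u$ is the class of a half-fiber $f$. The nodal roots orthogonal to $f$ are the roots supported on single fibers. Both $\delta$ and $\delta+f$ are of this kind only for a double fiber. There are at most two double fibers, and they are smooth or multiplicative \cite[Proposition 2.5]{Ma}.
\end{proof}

The root invariants of the seven types, with the kernels of their maps to $V$, are given in \cite{Ni2,Ko}. They are constant in the integral families of \cite{Ma}. Those of types II, III and IV are the doubles of $A_8$, $A_7+A_1$ and $2A_4$. The other four are determined up to $\mathrm O(V)$ by their ADE type. Recall that $\mathrm O(L)\to\mathrm O(V)$ is surjective.

We have $N/2N=(R/2R)^\perp$ in $V$. Let $\Pi$ be the space of isotropic vectors in the radical $N/2N\cap R/2R$. A \emph{cusp} is a primitive isotropic vector of $N$ in the closure of the positive cone.

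\begin{lemma}\label{lattice}
The lattice $R$ is a root lattice without nodal roots, and $\Gamma\subset W(R)$. If $6\le\rho\le9$, then $R$ is one of
\[
A_1;\quad 2A_1,\ A_2;\quad 3A_1,\ A_2+A_1,\ A_3;\quad 4A_1,\ A_2+2A_1,\ 2A_2,\ A_3+A_1,\ A_4,\ D_4 .
\]
In these cases every class of $N/2N$ outside the radical is represented by a cusp or a root. If moreover $R\ne4A_1$, no cusp lies in the radical.
\end{lemma}

\begin{proof}
The isometries of $L$ preserving the positive cone form the reflection group $W(L)$, whose simple roots are a basis of $L$ \cite{Vi}. So the stabilizer of a general ample class in $N$ is the Weyl group of a primitive root lattice contained in $R$. It contains $\Gamma$, which fixes no non-zero vector of $R$. Hence this root lattice is $R$. Its roots are orthogonal to an ample class, so they are not nodal.

The listed lattices embed primitively in $E_8$, and their primitive embeddings in $L$ are unique \cite[Theorem 1.14.4]{Ni1}. So $N=U\oplus N_0$. By an Eichler transformation, a class outside the radical can be moved to one of the form $(1,*,n)$, and such a class has a representative of square $0$ or $-2$. If $R\ne4A_1$, each non-zero class in $\Pi$ is represented by some $y\in R$ with $y^2=-4$. A cusp $f\equiv y$ would give a vector $(f-y)/2\in L$ of square $-1$.
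\end{proof}

\begin{lemma}\label{orbit}
Let $\delta\in\Delta$ and $\gamma\in\Gamma$, and let $\lambda\in R^*$ be congruent to $\delta_R$ modulo $2R^*$. Then $\delta+(\gamma\lambda-\lambda)\in\Delta$, and $\gamma\lambda-\lambda$ is not a root.
\end{lemma}

\begin{proof}
The first class is $\gamma\delta$. If $\gamma\lambda-\lambda$ were a root, it would have product $\pm1$ with $\lambda$. It would then lie in $\Delta$, because $\Delta$ is closed.
\end{proof}

\subsection{Walls and cusps}\label{walls}
A root $\delta$ is \emph{visible} if $\delta_N^2<0$. Its \emph{wall} is then the hyperplane $\delta_N^\perp$ in the hyperbolic space of $N$. A root congruent modulo $2$ to a root $r\in R$ has $\delta.r\equiv2 \bmod 4$, so it is not visible. Let $\Phi$ be the set of walls of visible nodal roots. Then $P=\Nef(X)$ is a chamber of $\Phi$.

The reflection in a wall of $\Phi$ is induced by a product of nodal reflections that commutes with $\Gamma$. Indeed, the nodal roots orthogonal to a general point of the wall form a finite root system with a $\Gamma$-stable positive system, and its longest element has this property (compare \cite[\S3]{BLL}). These reflections therefore preserve $\Phi$ and permute its chambers transitively. The same holds for every closed $\Gamma$-stable subset of $\Delta$.

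For a cusp $f$, the lattice $E_f=f^\perp/f\cong E_8$ contains $R$. Let $N_f$ be the orthogonal complement of $R$ in $E_f$. The classes in $\Delta\cap f^\perp$ define roots of $E_f$. We call $f$ \emph{extremal} if no non-zero vector of $N_f\otimes\Q$ is orthogonal to all these roots. This depends only on the class of $f$ in $V$. We call $\Delta$, or a closed $\Gamma$-stable subset of it, \emph{extremal} if all cusps are extremal for it.

\begin{lemma}\label{mw}
All elliptic fibrations of $X$ are extremal if and only if $\Delta$ is extremal.
\end{lemma}

\begin{proof}
The above reflections move any cusp into $P$, and the cusps in $P$ correspond to the elliptic fibrations of $X$. By the Shioda--Tate formula, the geometric Mordell--Weil group tensored with $\Q$ is the orthogonal complement of the fiber components in $E_f\otimes\Q$. Now take Galois invariants.
\end{proof}

\subsection{Criteria for finite volume}
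Here $\rho\ge6$. Let $G\subset W(L)$ be the subgroup acting trivially on $R$ and on $V$. It preserves $\Phi$ and has finite index in $\mathrm O(N)$. So $P$ has finite volume if its stabilizer $G_P$ is finite.

\begin{lemma}\label{vector}
Suppose that $\Delta$ is extremal and that a subgroup of finite index in $G_P$ fixes a non-zero rational vector in the closed positive cone of $N$. Then $P$ has finite volume.
\end{lemma}

\begin{proof}
This is clear if the vector has positive square. Otherwise it spans a cusp. By extremality, the walls through this cusp cut a horosphere into bounded pieces. The subgroup acts discretely and preserves one piece, so it is finite.
\end{proof}

\begin{lemma}\label{cell}
Let $\Phi'$ and $\Psi$ be locally finite sets of hyperplanes, both preserved by the reflections in $\Psi$. Let $C$ be a chamber of $\Phi'\cup\Psi$, and call a facet of $C$ \emph{free} if it does not belong to $\Phi'$. Let $F$ be the group generated by the reflections in the free facets.

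Then the chamber $P'$ of $\Phi'$ containing $C$ is $F\cdot C$. If two free facets are parallel and meet at a cusp $f$, then all hyperplanes of $\Phi'$ through $f$ are perpendicular to them.
\end{lemma}

\begin{proof}
The generators of $F$ preserve $P'$, and a gallery in $P'$ starting at $C$ stays in $F\cdot C$. Two parallel free facets give a translation at $f$ preserving $P'$. Its powers would move points of $P'$ across any hyperplane through $f$ that is not perpendicular to the facets.
\end{proof}

In particular, $F$ is finite if the free facets are pairwise perpendicular.

\begin{lemma}\label{weyl}
Let $V_1\subset V$ be a subspace and $V_2=V_1^\perp$. Suppose that $\Delta$ is extremal and that $\Phi$ is the set of walls of all visible roots with class in $V_1\cup V_2$. Then $P$ has finite volume.
\end{lemma}

\begin{proof}
Let $u\in V$ be isotropic, possibly zero. A chamber $C$ of $W(L)$ lies in a simplicial chamber of the roots having even product with $u$. Let $h_u(C)\in L_\Q$ have product $1$ with the ten simple roots of that chamber. If we pass from the positive to the negative side of $\delta^\perp$, then $h_u$ increases by $\delta$ when $\delta.u$ is even, and is unchanged otherwise. Now let $\mu$ be any rational combination of the functions $\delta\mapsto(-1)^{\delta.u}$ with $u$ isotropic. Combining the $h_u$, we obtain a $G$-equivariant function $h(C)$ with jumps $\mu(\delta)\delta$.

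Fix a non-isotropic $\delta\in V$, and put $g(v)=(-1)^{q(v)+v.\delta}$ and $S_i=\sum_{v\in V_i}g(v)$. The Fourier transform of $g$ is $-32g$, so Poisson summation gives $|V_2|S_1+32S_2=0$. On the other hand,
\[
\chi_i(\delta):=\sum_{u\in V_i,\ q(u)=0}(-1)^{\delta.u}=\tfrac12|V_i|\,\mathbf 1_{V_i^\perp}(\delta)+\tfrac12S_i .
\]
Hence we may take
\[
\mu=|V_2|\chi_1+32\chi_2=16|V_2|\,\mathbf 1_{V_1}+512\cdot\mathbf 1_{V_2}.
\]
As we move within $N_\R$, the projection of $h$ to $N_\Q$ jumps exactly along $\Phi$. So it has a constant value $h(P')$ on each chamber $P'$ of $\Phi$. Since $\mu\ge0$,
\begin{equation}\label{concave}
h(P').x>h(P'').x\qquad\text{for $P'\ne P''$ and $x$ in the interior of $P''$.}
\end{equation}
In particular, the numbers $\sigma h(P).x$ with $\sigma\in G$ are bounded below. If $h(P).f<0$ for some cusp $f$, they would tend to $-\infty$ along the powers of an Eichler transformation at $f$. As cusps are dense in the boundary, $h(P)$ lies in the closed positive cone. The same holds for all $h(P')$, so $h(P)\neq0$ by \eqref{concave}. Now apply Lemma~\ref{vector}.
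\end{proof}

\subsection{The graph of an isotropic plane}
Let $\Omega\subset V$ be a totally isotropic plane. Then $\Omega^\perp/\Omega$ is the space of even subsets of eight letters modulo complements. Its non-isotropic vectors are the \emph{edges} $\{ij\}$, and each edge has four lifts to $V$. For $0\ne u\in\Omega$, the roots of $u^\perp/u$ orthogonal to $\Omega$ form a system $D_8=\{\pm y_i\pm y_j\}$. Here $y_i\pm y_j$ lies over $\{ij\}$, and $2y_i$ generates $\Omega/u$.

The \emph{graph} of $\Delta$ consists of the edges with a lift in $\Delta$. An edge is \emph{full} if all four lifts are in $\Delta$. Since $\Delta$ is closed, the components of the graph are complete. In a component with at least three vertices, the sets of lifts in $\Delta$ of its edges are cosets of one subgroup of $\Omega$.

\begin{lemma}\label{graph}
Let $\Omega$ be spanned by $u$ and $f$, and let $J$ be a component of the graph. If one edge of $J$ has a $u$-double lift, then all do. If none does, then for $f'=f$ or $f'=f+u$ there is a vector $w=\sum_{i\in J}\pm y_i$ orthogonal to all roots of $f'^\perp/f'$ coming from $\Delta\cap\Omega^\perp$. If each edge of $J$ has only one lift in $\Delta$, both choices of $f'$ work.
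\end{lemma}

\begin{proof}
The first claim follows from the description of the lifts. If there is no $u$-double lift, we can choose $f'$ so that the lifts of each edge of $J$ agree modulo $f'$. The roots over $J$ then form a system of type $A_{|J|-1}$, which is orthogonal to such a vector $w$.
\end{proof}

\section{Tilings by nef cones of del Pezzo surfaces}\label{dp}

In this section $R=D_m$ with $m=2,3,4$, or $R=D_m\oplus\Z c$ with $m=2,3$ and $c$ a root. Write the roots of $D_m$ as $\pm\eps_s\pm\eps_t$, and let $u\in\Pi$ be the class of $2\eps_1$.

\begin{proposition}\label{dpprop}
Let $\Delta'\subset\Delta\cap u^\perp$ be closed, $\Gamma$-stable and extremal. If $R=3A_1$, assume $c+u\in\Delta'$. If $R=A_3+A_1$, assume $\Delta'=\Delta$. Then $P$ has finite volume.
\end{proposition}

\begin{proof}
In this proof ``double'' means $u$-double for $\Delta'$, and $T$ is the corresponding subsystem of $T_u$. Conditions involving $c$ are to be ignored if $R=D_m$. We have $I=I'\oplus\bigoplus\Z\eps_s$ with $I'\cong I_{1,9-m}$, and $N_\Q=I'_\Q\cap c^\perp$.

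Let $\Psi$ consist of the hyperplanes cut out on the hyperbolic space of $N$ by the $(-1)$-vectors $x\in I'$. There are \emph{line walls}, with $x.c=0$, and \emph{pair walls}, with $x.c=1$. A pair wall is the wall of the root $2x+c$, whose class is $c+u$. The reflections in these walls are induced by $s_x$ and $s_xs_{x+c}$, respectively. These isometries change the class of a root of $L_u$ by a multiple of $u$, so they preserve double roots.

Let $\Phi'\subset\Phi$ consist of the walls of double roots, together with all pair walls if $c+u\in\Delta'$. Then Lemma~\ref{cell} applies.

A chamber of $\Psi$ has the form $Q\cap c^\perp$, where $Q\subset I'_\R$ is a copy of the nef cone of a del Pezzo surface of degree $m$, with canonical class $K$, and $c\in K^\perp$. Its facets come from lines orthogonal to $c$ and from pairs of disjoint lines exchanged by $s_c$. A root of $I$ whose hyperplane cuts the interior of $Q$ lies in $K^\perp\subset I'$. Let $T_0$ be the system of double roots in $K^\perp$. It is orthogonal to $c$ by Lemma~\ref{orbit}.

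Thus a chamber $C$ of $\Phi'\cup\Psi$ is the intersection of $Q\cap c^\perp$ with a Weyl chamber of $T_0$, and it has finite volume. Every facet of $Q\cap c^\perp$ has a $W(T_0)$-conjugate that supports a facet of $C$. A line $x$ defining a facet of $C$ has $x.\tau\ge0$ for all positive $\tau\in T_0$, because otherwise $x$ is the sum of $\tau$ and another line. It suffices to show that the free facets of $C$ are pairwise perpendicular.

\smallskip
\emph{Step 1: No two free facets are parallel.}
Suppose that two of them meet at a cusp $f$. By Lemma~\ref{lattice}, $u$ and $f$ span a plane, and $f+u$ is also the class of a cusp. In $E_f$, the $\eps_s$ are $m$ of the vectors $\pm y_j$, and we call these letters \emph{marked}. We may write $c=y_1-y_2$ with $1,2$ unmarked. The normal of the two facets is either $y_l$, for a letter $l$ not used by $R$, or $y_1+y_2$. By Lemma~\ref{cell}, it is enough to find a double root of $E_f$ that is not orthogonal to this normal.

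Consider $y_l$. By Lemma~\ref{orbit}, no edge of the graph joins $l$ to the letters of $c$, and an edge joining $l$ to a marked letter has a double lift. So if no edge at $l$ has a double lift, the component of $l$ avoids the letters used by $R$. Then Lemma~\ref{graph} contradicts extremality.

Consider $y_1+y_2$. Here $c+u\notin\Delta'$, as pair walls are free. If no edge joins $1$ or $2$ to a marked letter, extremality at $f$ and $f+u$ shows that $c+u+f$ and $c+f$ lie in $\Delta'$, and we are done. Otherwise $\Delta'$ contains a root such as $\delta=y_1\pm\eps_s$. If $\delta$ is not double, Lemma~\ref{orbit} shows that the stabilizer of $c$ in $\Gamma$ fixes $\eps_s$. The other elements of $\Gamma$ must then negate both $c$ and $\eps_s$. So $\delta+c+u\in\Delta'$, and hence $c+u\in\Delta'$, a contradiction.

\smallskip
Two distinct lines have product $0$ or $1$, unless $m=2$ and their sum is $-K$. If $m=3$, two pairs have product $2$, so their walls are parallel. It remains to exclude two configurations.

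\smallskip
\emph{Step 2: $m=2$, and $x,x'$ are free facets with $x+x'=-K$.}
Then $T_0$ is orthogonal to $x$ and $x'$. Every other line $y$ orthogonal to $c$ has product $1$ with $x$ or $x'$. By Step 1, applied to a $W(T_0)$-conjugate, the wall of $y$ lies in $\Phi'$. So $y+\eps_s$ is double for some $s=s(y)$.

Let $y,y'$ be two such lines with $y.x=y'.x=0$ and $y.y'=1$. Suppose that $s(y)\ne s(y')$. Then $y+y'+\eps_1+\eps_2$ is double. Since $K+\eps_1+\eps_2$ is characteristic, the root $y+y'+K$ is double as well. It lies in $T_0$ and is not orthogonal to $x$, which is impossible. Hence $s(y)=s(y')$.

The lines orthogonal to $x$ are those of a cubic surface. Among the ones orthogonal to $c$ we can find three triangles with a common side. For the other six sides $y$, the index $s$ is the same, and the roots $y+\eps_s$ generate a system $D_4\subset T$. This contradicts Lemma~\ref{delta}.

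\smallskip
\emph{Step 3: $R=A_3+A_1$, and a free pair meets a free line.}
Here $c+u\notin\Delta$. Take a standard basis $\ell,e_1,\dots,e_6$ of $I'$ with $c=2\ell-\sum e_i$. Let $p_i$ be the pair containing $e_i$. The two facets are $p_i$ and $\ell-e_i-e_j$ for some $i,j$.

The system $T_0\subset A_5=\{e_n-e_{n'}\}$ partitions the six indices into blocks. By Step 1, the indices $n$ with $p_n\notin\Phi'$ form a single block $B$. We have $B\subset\{i,j\}$, since for any other $n$ the root $e_i-e_n$ has opposite signs on our two facets. So at least four pair walls are walls of double roots. A double root with wall $p_n$ has odd product with $c$, and has the same products modulo $2$ with $A_5$ as $e_n$.

Choose $\gamma\in\Gamma$ with $\gamma c=-c$. Then $\gamma^3$ acts on $u^\perp/u$ as $s_c$, or as $s_cs_a$ for a root $a\in A_3$. As $a,c\notin T$ and $T$ is not orthogonal to $c$, the second case holds, and $T$ is orthogonal to $a+c$ modulo $2$. So $T$ lies in a system $D_8$ in which $a,c=y_7\pm y_8$.

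The roots with odd product with $c$ are $\pm y_l\pm y_7$ and $\pm y_l\pm y_8$, and different pairs $p_n$ give different letters $l$. By $\gamma^3$-invariance, the letters joined to $7$ span with it a system of type $D$, and likewise for $8$. Lemma~\ref{delta} now forces $T=D_3+D_3$, with exactly four such letters. Hence $B=\{i,j\}$ and $e_i-e_j\in T$. But this root has even product with the roots belonging to the other four pairs, and these generate $T$. This is impossible.
\end{proof}

If $R$ is $2A_1$, $A_3$ or $A_3+A_1$, then $\Gamma$ contains an element that negates two of the $\eps_s$ and fixes their orthogonal complement. For $A_3$ and $A_3+A_1$, this holds because a transitive subgroup of $\mathfrak S_4$ contains a $4$-cycle or the normal four-group. Lemma~\ref{orbit} then gives $\Delta\subset u^\perp$. So in these three cases $P$ has finite volume whenever $\Delta$ is extremal.

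\section{The cases $R=3A_1$ and $R=D_4$}\label{three}

If $R=nA_1$, the \emph{support} of $\delta\in V$ is the set of simple roots of $R$ having odd product with $\delta$. We identify $\gamma\in\Gamma$ with the set of simple roots that it negates. By Lemma~\ref{orbit}, the support of a class in $\Delta$ never meets $\gamma$ in exactly one element. If it meets $\gamma$ in three elements, their sum lies in $\Delta$. In particular, no support has size one, and if $\delta\in\Delta$ has support $\{a,b\}$, then $\delta+a+b\in\Delta$.

\begin{proposition}
If $R=3A_1$ or $R=D_4$, and $\Delta$ is extremal, then $P$ has finite volume.
\end{proposition}

\begin{proof}
In both cases $\Pi$ is a plane.

\smallskip
\emph{Step 1: If $R=3A_1$ has simple roots $a,b,c$, then $r=a+b+c$ lies in $\Delta$.}
We use the graph of $\Pi$, with $a,b,c,r$ the lifts of $\{78\}$. The classes with support $\{a,b,c\}$ lie over the edges $\{i7\}$ and $\{i8\}$ with $i\le6$. Call $i$ \emph{attached} if one of these two edges is in the graph. The classes of cusps are the lifts $f$ of the sets $\{ij78\}$, and $r$ defines a root of $N_f$.

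Suppose that $r\notin\Delta$. If neither $i$ nor $j$ is attached, extremality gives $r+f\in\Delta$ for all four lifts $f$, so $\{ij\}$ is full. Since no $T_u$ contains $D_6$, some letter is attached. Then $\Gamma$ is the group of even subsets, $\Delta\subset\Pi^\perp$, and the attaching edges are full.

For $0\neq u\in\Pi$, a component with $n$ vertices and full edges contributes a summand $D_n$ to $T_u\subset D_8$. By Lemma~\ref{delta} there are at most two such components, each with $n\le3$. So there are at most four attached letters and one unattached letter, or at most two attached and three unattached letters. This contradicts the fact that there are six letters.

A visible root with support $\{a,b,c\}$ has the same wall as a root of class $r$. So for $R=3A_1$ we may replace $\Delta$ by $\Delta\cap r^\perp$ without changing $\Phi$, and we do so.

\smallskip
\emph{Step 2: The structure of $\Delta$.}
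For $\delta\notin\Pi^\perp$, let $u(\delta)$ be the non-zero element of $\Pi$ orthogonal to $\delta$. If $\delta\in\Delta$, then $\delta+u(\delta)\in\Delta$. For $R=D_4$ this follows from Lemma~\ref{orbit}, with $\lambda$ of norm $1$.

If at most one value $u(\delta)$ occurs on $\Delta$, then Proposition~\ref{dpprop} applies. Otherwise $\Pi$ and two classes of $\Delta$ with different values span a non-degenerate four-dimensional space $H$, whose six non-isotropic vectors lie in $\Delta$.

The elements of $\Delta\setminus\Pi^\perp$ form three families, according to $u(\delta)$. Each family is determined by its projection $B_i\subset H^\perp$, and $0\in B_i$. Since $\Delta$ is closed, $B_i+B_j\subset B_l$ for $\{i,j,l\}=\{1,2,3\}$. So the $B_i$ are all equal to one subspace.

Put $V_1=H\oplus B_1$ and $V_2=V_1^\perp$. The non-isotropic vectors of $V_1\setminus\Pi^\perp$ are exactly the elements of $\Delta\setminus\Pi^\perp$, and they span $V_1$. By closedness, a non-isotropic vector of $\Pi^\perp\setminus V_2$ lies in $\Delta$ if and only if it lies in $V_1$. So $\Delta\subset V_1\cup V_2$, and $\Delta$ contains all non-isotropic vectors of $V_1\setminus V_2$.

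A visible root with class in $\Pi^\perp$ lies in $N$, unless $R=3A_1$ and it has the wall of a root of class $r$. By Lemma~\ref{weyl}, we may therefore assume that some root of $N$ has class in $V_2\setminus\Delta$.

\smallskip
\emph{Step 3: Consequences of a missing root.}
Let $Z=H^\perp\cap N/2N$, taken modulo $r$ if $R=3A_1$. This is a symplectic space of dimension four, and we identify its non-zero elements with the pairs $ij$ from six letters. For $R=D_4$, the isotropic pairs are those containing $6$. For $R=3A_1$, every pair has one isotropic and one non-isotropic representative. Write $[ij]$ for the non-isotropic representative, if it exists. The classes of cusps are the sums $p+u$, with $p$ an isotropic representative of a pair and $u\in\Pi$.

Let $B\subset Z$ be the projection of $B_1$, and let $Y$ be the set of pairs $ij$ with $[ij]\in\Delta\cap V_2$. Then $Y\perp B$, and the elements of $V_1\cap N/2N$ project into $B$. At a cusp $f$, the classes in $\Delta\cap\Pi^\perp$ outside $N/2N$ give roots orthogonal to $N_f$, so we can ignore them. Number the letters so that $[12]\in V_2\setminus\Delta$.

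We claim that no pair in $Y$ contains $1$ or $2$. Suppose that $1m\in Y$. Then $[2m]\notin\Delta$. Let $p$ be an isotropic representative of a pair disjoint from $\{1,2,m\}$, and let $l$ be the sixth letter.
\begin{itemize}
\item Suppose that $Y$ does not join $l$ to $\{1,2,m\}$. At a cusp of class $p$, the roots $[12],[1m],[2m]$ span a plane in $N_f$, and $[1m]$ is the only root from $\Delta$ not orthogonal to this plane. So the cusp is not extremal.
\item Otherwise $B$ is contained in the span of $p$. Take a cusp of class $p+u$ with $u\ne0$. Only one of the three families meets $f^\perp$, and its roots project to a single line in $N_f$. The pairs of $Y$ in $\{1,2,m,l\}$ span at most a plane, since $12\notin Y$. For $R=3A_1$ there is in addition the root $r$. The total dimension is less than the rank of $N_f$, so the cusp is not extremal.
\end{itemize}
This proves the claim.

Now let $ij$ be a pair in $\{3,4,5,6\}$ for which $[ij]$ exists, and let $p$ be the isotropic representative of the complementary pair in this set. At a cusp $f\equiv p+u$, the only class of $\Delta$ that can give a root not orthogonal to $[12]$ is $[12]+f=[ij]+u$. So $[ij]+\Pi\subset\Delta$.

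For $R=3_{}A_1$ this gives $D_4\subset T_u$, which is impossible. For $R=D_4$, the twelve classes over $34$, $35$, $45$ form a closed $\Gamma$-stable subset $\Delta'\subset\Pi^\perp$. It is extremal: every cusp is orthogonal to the four classes over one of these pairs, and they give four orthogonal roots of $N_f$. So Proposition~\ref{dpprop} applies.
\end{proof}

\section{The case $R=4A_1$}\label{four}

Let $a,b,c,d$ be the simple roots of $R$. Put $z=a+b+c+d$ and $r_a=z+a,\dots,r_d=z+d$ in $V$. Call the letter $a$ \emph{good} if $r_a\in\Delta$ and \emph{bad} otherwise, and similarly for the other letters. If some $\delta\in\Delta$ has support $\{a,b\}$ and $a$ is good, then $b$ is good, since $r_b=(\delta+r_a)+(\delta+a+b)$.

\begin{proposition}
If $R=4A_1$ and $\Delta$ is extremal, then $P$ has finite volume.
\end{proposition}

The proof splits into two cases.

\subsection{Some support of size three misses a bad letter}
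Let $\delta\in\Delta$ have support $\{a,b,c\}$, with $d$ bad. Then every $\gamma\in\Gamma$ meets $\{a,b,c\}$ in an even set. Since $\Gamma$ fixes no letter, we may permute $a,b,c$ so that $\Gamma$ contains $\{a,b\}$ and $\gamma=\{b,c,d\}$. The possible supports are then $\emptyset$, $cd$, $abc$, $abd$ and $abcd$.

Put $u=a+b$. The classes whose support contains $a,b$ are $u$-double. So are the classes $\beta$ with support $cd$, since $\beta$ or $\gamma\beta$ has odd product with $\delta$.

At a cusp $f\notin\Pi$, only $r_a$ and $r_a+f$ can give a root not orthogonal to $r_a\in N_f$. If $a$ were bad, all $24$ classes $r_a+f$ would lie in $\Delta$, and $T_z$ would contain $D_4$. So $a$ is good, and so is $b$. Thus $r_a$ gives a root $r\in T_u$.

In $u^\perp/u$, the orthogonal complement of the four roots $a,c,d,r$ is a system $D\cong D_4$. Let $\eps\in D$, and apply extremality to the root $r_d$ at the two cusps lying over $r_d+\eps$. We find that either $\eps\in T_u$, or some root of $T_u$ has odd product with $\eps$.

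The component of $r$ in $T_u$ is generated by $r$ and by roots with support $abcd$. So it is orthogonal to $D$ and does not contain $\delta$. By Lemma~\ref{delta} there is exactly one more component $T'\cong A_n$, and no root of $D$ is orthogonal to $T'$.

The involution $\gamma$ acts non-trivially on $T'$ and negates none of its roots. So it acts as $-w$, where $w\in\mathfrak S_{n+1}$ is a product of $j$ disjoint transpositions. The projection of $T'$ to $D\otimes\Q$ spans the fixed space of $-w$, which is spanned by $j$ orthogonal roots of $D$. If $j<4$, another root of $D$ is orthogonal to these. Hence $j=4$ and $T_u=A_7+A_1$. So $\Delta$ contains the root invariant of type III, and $P$ has finite volume.

\subsection{Every support of size three misses a good letter}
In this case $\Delta$ and $\Delta\cap z^\perp$ have the same walls. Put $T=T_z$.

We can realize the embedding of $R$ in $L=U\oplus E_8$ by
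\[
a,b=y_5\pm y_6,\qquad c=y_7+y_8,\qquad d=y_7-y_8+f_0,
\]
with $f_0\in U$ primitive and isotropic. So $f_0$ is a cusp of class $z$, and $N_{f_0}$ is the lattice $D_4$ on $y_1,\dots,y_4$. A root with support of size two projects to a vector of norm $1$ in $D_4^*$. These vectors form three orthonormal frames, one for each splitting of the letters into two pairs. The frame of $ab|cd$ is $y_1,\dots,y_4$.

\begin{lemma}\label{H}
Let $a$ be bad and let $\eps$ be a root of $N_{f_0}$. Then $\eps\in T$, or $T$ contains a root $\beta$ with $\langle\beta,\eps\rangle=1$ whose support has size two and contains $a$.
\end{lemma}

\begin{proof}
Use the graph of the plane spanned by $z$ and $f=r_a+\eps$. The roots $a,b,c,d$ lie over four disjoint edges. The edge $\{12\}$ of $a$ has the lifts $a$, $r_a$, $\eps$, $\eps+z$. If the lemma fails, no edge at the letter $1$ has a $z$-double lift.

Lemma~\ref{graph} then gives a vector $w$ for the component $J$ of $1$, at one of the cusps $f$, $f+z$. If $2\in J$, the edge $\{12\}$ has exactly one lift in $\Delta$. In that case we choose the cusp modulo which this lift equals $a$, so that $w\perp a$. In both cases $w$ is not orthogonal to the vector $y_1\pm y_2$ that is perpendicular to $R$.

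The classes of $\Delta$ orthogonal to $z$ and $f$ have supports of size $0$ or $2$. So they are permuted by the map that is $-1$ on $R$ and $1$ on $N$. Hence $w_N\neq0$ is orthogonal to all the corresponding roots, contrary to extremality.
\end{proof}

Let $I$ be the odd lattice attached to $z$, in which $f_0$ is characteristic. Let $\Psi$ consist of the hyperplanes cut out on the hyperbolic space of $N$ by the $(-1)$-vectors $x\in I$. Since $x.z$ is odd, such an $x$ has $2x_R\in\{\pm a,\pm b,\pm c,\pm d\}$. We call this letter the \emph{color} of the hyperplane.

For the color $a$, the vector $\alpha=2x_N$ is a root of class $r_a$. The reflection in its wall is induced by $s_\alpha s_a$, which changes classes in $z^\perp$ by multiples of $z$. So Lemma~\ref{cell} applies to the set $\Phi'\subset\Phi$ formed by the walls of $z$-double roots and the walls of good colors.

By the Coxeter diagram of $I$, the $(-1)$-vectors with $x.f_0=1$ bound a chamber of all $(-1)$-vectors, and the stabilizer of this chamber fixes $f_0$. Let $Q$ be its intersection with $N_\R$. The walls of $z$-double roots that cut $Q$ pass through $f_0$.

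Place $f_0$ at infinity in the upper half-space model. Then $Q$ is the region above a family of hemispheres of equal radius. Their centers form a translate $\Lambda$ of $D_4^*$, and the four colors are the cosets of $D_4$. The corresponding roots satisfy
\[
\alpha_\lambda.\alpha_\mu=2|\lambda-\mu|^2-2 .
\]
A root $\eps\in T\cap D_4$ gives the vertical walls $\langle\eps,\xi-\lambda\rangle\in\Z$, for any $\lambda\in\Lambda$. A root $\beta\in T$ with support of size two and projection $v$ gives the walls $\langle v,\xi-\lambda\rangle\in\frac12+\Z$, for any $\lambda$ whose color lies in the support. The reflections in these walls preserve $\Lambda$.

A chamber $C\subset Q$ of $\Phi'\cup\Psi$ lies over a closed alcove $A$ of this affine arrangement. If $\alpha_\lambda$ supports a facet of $C$, the Voronoi cell of $\lambda$ meets the interior of $A$, and hence $\lambda\in A$. We will prove:
\begin{equation}\label{close}
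\text{any two points $\lambda,\mu\in\Lambda\cap A$ of bad colors have $|\lambda-\mu|^2\le1$.}
\end{equation}
Then the free facets are pairwise perpendicular. By Lemma~\ref{cell}, some chamber of $\Phi$ meets $Q$ and only finitely many other chambers of $\Psi$. A subgroup of finite index in its stabilizer fixes $f_0$, and Lemma~\ref{vector} finishes the proof.

Join two letters if they form the support of a root in $T$. Let $a$ be bad. By Lemmas \ref{H} and \ref{delta}, it is joined to some other letter.

\smallskip
\emph{Suppose that the component of $a$ has at least three letters.} Then the projections $v$ meet at least two frames, so they form an irreducible root system $\Sigma$ of type $A_2$, $A_3$ or $D_4$, with roots of norm $1$. The roots of $D_4$ orthogonal to $\Sigma$ form a system $A_2$, $A_1$ or $\emptyset$, respectively, and they lie in $T$ by Lemma~\ref{H}.

Hence $A$ lies in a product of the standard alcoves of these two systems. Its squared diameter is at most $\frac43+\frac23$, $2+\frac12$ or $2$, respectively. Norms in $D_4^*$ are integers, so $|\lambda-\mu|^2\le2$. In case of equality, $\lambda-\mu$ is a root, and Lemma~\ref{H} gives a wall strictly between $\lambda$ and $\mu$. This proves \eqref{close}.

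\smallskip
\emph{Otherwise every bad letter lies in a component with two letters.} Let $\lambda$ have the bad color $a$, with component $\{a,b\}$. Let $S\subset\{1,2,3,4\}$ be the set of $i$ such that $y_i$ is the projection of a root of $T$ with support $ab$. By Lemma~\ref{H}, $T$ contains $y_i\pm y_j$ for all distinct $i,j\notin S$.

The coordinates of $\xi=\mu-\lambda$ therefore satisfy $|\xi_i|\le\frac12$ for $i\in S$, and $|\xi_i\pm\xi_j|\le1$ for distinct $i,j\notin S$. They are all integers or all half-integers. So $|\xi|^2\le1$ unless $|S|=3$.

Suppose that $S=\{2,3,4\}$. We have $T\subset D_8$, and for each $i\in S$ the system $T$ contains both roots $y_i\pm y_5$ or both roots $y_i\pm y_6$. By Lemma~\ref{delta}, after renumbering, $T$ is the sum of the systems $D_3$ on $\{2,3,5\}$ and on $\{4,6,7\}$. Lemma~\ref{H}, applied to $\eps=y_1+y_2$, shows that $c$ and $d$ are good.

Now put $u=c+d$. As $a$ and $b$ are bad, no class in $\Delta\cap u^\perp$ has support of odd size. So $T_u$ lies in the system $D_8$ of the plane spanned by $u$ and $z$. The two triangles above are full in the graph of this plane, so they give two components $D_3$ of $T_u$. The classes $r_c$ and $r_d=r_c+u$ give a root in a third component. This contradicts Lemma~\ref{delta}, and \eqref{close} is proved. \qed

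\section{The cases with a summand $A_2$ or $A_4$}\label{odd}

Let $R$ be $A_2$, $A_2+A_1$, $A_2+2A_1$ or $A_4$. Then $\Gamma$ contains an element of order $3$ or $5$. By Lemma~\ref{orbit}, $\Delta$ is orthogonal modulo $2$ to the summand $A_2$ or $A_4$. Applying the lemma again, we get $\Delta\subset N/2N$ if $R\ne A_2+2A_1$.

\begin{proposition}\label{a4}
If $R=A_2+2A_1$, then $\Delta$ is not extremal. If $R=A_2+A_1$ or $R=A_4$, and $\Delta$ is extremal, then $P$ has finite volume.
\end{proposition}

\begin{proof}
In the first case $\Delta\subset u^\perp$, where $u$ is the sum of the two roots of $2A_1$. For a cusp $f$, consider the graph of the plane spanned by $u$ and $f$. The summand $A_2$ lies over a triangle, and no edge of the graph touches this triangle. So a suitable signed sum of its three vectors $y_i$ violates extremality.

In the other two cases, the non-isotropic vectors of $N/2N$ that are not roots of $R$ form a system $E_7$ or $E_6$. Let $\delta,\delta'$ be two orthogonal roots of this system. Then $f=\delta+\delta'$ is the class of a cusp, with $N_f=A_5$ or $A_4$. These have no proper subsystem of full rank, so $\delta$ or $\delta'$ lies in $\Delta$.

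If some $\delta$ were missing from $\Delta$, then $\Delta$ would contain all roots orthogonal to $\delta$ and at least one other root. These generate the whole system, a contradiction. So $\Delta$ is all of $E_7$ or $E_6$, and Lemma~\ref{weyl} applies with $V_1=R/2R$.
\end{proof}

\begin{proposition}
If $R=2A_2$ and $\Delta$ is extremal, then $P$ has finite volume.
\end{proposition}

\begin{proof}
Here $N=U\oplus2A_2$ and $V=R/2R\oplus N/2N$. The non-isotropic vectors $y\in N/2N$ are the edges on eight letters. The group $\Gamma$ contains an element $g$ of order $3$ acting non-trivially on both summands of $R$.

By Lemma~\ref{orbit}, each class in $\Delta$ is an edge $y$ or a sum $x+y$, where $x\in R/2R$ has two non-zero components. We call the edge $y$ \emph{short} in the first case and \emph{long} in the second. An edge may be both. Then $\Phi$ consists of the walls of the roots of $N$ whose class is short, and the walls of the $(-6)$-vectors of divisibility $3$ whose class is long.

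\smallskip
\emph{Step 1: For some $1\le j\le4$, all edges on a set of $j$ letters are long, and all edges on the other $8-j$ letters are short.}
The nine vectors $x$ form three $g$-orbits, each spanning an isotropic plane. As $\Delta$ contains no root of $R$, each long edge has only one orbit, and disjoint long edges have the same orbit.

By closedness, the components of the graph of short and long edges are complete. If a component has a short edge next to a long one, or two adjacent long edges with the same orbit, then all its edges are of both kinds. Such a component with $n$ vertices contributes $D_n$ to some $T_x$, so $n\le3$. A component with only long edges has at most four vertices, since adjacent edges have different orbits.

The classes of cusps are the splittings of the letters into two sets of four. The edges within the two sets contribute to the two summands of $N_f=2A_2$. So every set of four letters contains at least two edges, where an edge of both kinds counts twice. If it contains just two disjoint edges, both kinds must occur, since otherwise their walls are parallel.

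Hence there are at most three components. If there were three, all edges would be of both kinds and some $T_x$ would be $2D_3+D_2$, contrary to Lemma~\ref{delta}. If a component has at least seven vertices, we take $j=1$. Otherwise there are two components with at least two vertices each. Choosing two letters from each shows that the edges of one are long and those of the other are short.

\smallskip
\emph{Step 2: Finite volume.}
In $N$, consider seven roots whose diagram consists of two triangles joined through a middle vertex. By Vinberg's criterion \cite{Vi}, they bound a polyhedron of finite volume. Cutting it along its two mirrors of symmetry gives a Coxeter polyhedron $C$ whose diagram is a chain of seven nodes with labels $6,3,3,3,3,6$. The facets $1$ and $7$ belong to $(-6)$-vectors, and the others to roots.

The classes of the facets form a path on the eight letters. So the reflection group $W$ of $C$ maps onto $\mathfrak S_8$, and the $i$-th facet of $wC$ has class $\{w(i),w(i+1)\}$. We may assume that the $j$ letters of Step 1 are $1,\dots,j$, and we call them \emph{small}.

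Consider the shuffles of $(1,\dots,j)$ and $(j+1,\dots,8)$. Any two reduced words of a shuffle differ only by commutations, so shuffles lift canonically to $W$. Let $D$ be the union of the corresponding polyhedra $wC$. A facet between a small and a large letter is interior to $D$. So the boundary facets of $D$ that may fail to lie in $\Phi$ are of two kinds:
\begin{itemize}
\item a facet $i\in\{2,\dots,6\}$ between two small letters $n$ and $n+1$;
\item a facet $i\in\{1,7\}$ between two large letters.
\end{itemize}
For fixed $n$, the facets of the first kind lie in one hyperplane. Indeed, the shuffles in question are connected by moves that commute with the facet and by moves of a large letter past both $n$ and $n+1$, and the latter are braid moves with label $3$. For fixed $i$, the facets of the second kind lie in one hyperplane, by commuting moves alone.

All these $j+1$ hyperplanes bound the polyhedron whose small letters are in positions $3,\dots,j+2$. So their reflections generate a finite group $F$ of type $A_{j-1}+2A_1$. This group preserves the set of small letters. Hence $F\cdot D$ has finite volume and is bounded by walls of $\Phi$.
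\end{proof}

\section{Enriques surfaces of Picard rank $8$ and $9$}\label{high}

\subsection{A lemma on $E_8$}

\begin{lemma}\label{nine}
Let $T\subset E_8$ be a root subsystem with at most two components, all of type $A$, and let $a\notin T$ be a root. Up to $W(E_8)$, exactly nine pairs $(T,\pm a)$ satisfy
\begin{equation}\label{star}
\text{for every $y\perp a$ of norm $4$ there is $\tau\in T$ with $\langle\tau,y\rangle=2$.}
\end{equation}
They are the following.
\begin{enumerate}
\item[(i)] $T=A_8$, $T=2A_4$, and $T=A_7+A_1$ with two choices of $a$.
\item[(ii)] $T=A_7$, $A_6+A_1$ or $A_4+A_3$, obtained by deleting an end vertex $a$ from $A_8$, $A_7+A_1$ or $2A_4$.
\item[(iii)] $T=A_7$ or $A_5+A_2$, with $T\perp a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T'$ be $A_8$, $A_7+A_1$, $2A_4$ or $A_5+A_2+A_1$. A vector having products at most $1$ with all roots of $T'$ is shortest in its coset modulo $T'$. Every non-zero coset contains a root, so such a vector cannot have norm $4$. This proves \eqref{star} in case (i). It also proves it in cases (ii) and (iii), where $T$ and $a$ generate such a $T'$: for $y\perp a$, the non-zero products of $y$ with $T'$ already occur on $T$.

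If $T$ has rank $8$, it is one of the systems in (i), and $a$ is determined up to $W(T)$ by its coset in $\Z/3$, $\Z/5$ or $\Z/4$. The stabilizer of $T$ has one, one and two orbits on the non-zero cosets, respectively.

Now assume \eqref{star}, and let $\omega\ne0$ be orthogonal to $T$. Call $\langle\cdot,\omega\rangle$ the \emph{level}, and let $h$ be the highest level of a root. In \eqref{star}, $y-\tau$ is a root with the same level as $y$. So every such $y$ has level at most $h$.

Suppose that $a$ has level $0$. Choose a basis of $E_7=a^\perp$ for which $\omega$ is dominant. In Bourbaki's notation, $h$ is the level of $\varpi_1$ or $\varpi_7$, and $\varpi_6$ has norm $4$. In terms of simple roots, all coefficients of $\varpi_6-\varpi_7$ are positive, and so are all but the first coefficient of $\varpi_6-\varpi_1$. Hence we may take $\omega$ to be the root $\varpi_1$. For each root $\eps\perp a,\omega$, condition \eqref{star} for $y=\omega+\eps$ gives $\eps\in T$. So $D_6\subset T$, which is impossible.

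Therefore $T$ has rank $7$. Take $\omega$ primitive, with $a$ of positive level. The possibilities for $(\langle\omega,\omega\rangle,h)$ are $(8,3)$, $(14,4)$, $(20,5)$ for the systems in (ii), and $(2,2)$ for those in (iii). We claim that $a$ has level $h$.

If $\omega$ is a root and $a$ has level $1$, apply \eqref{star} to $y=\omega+\beta$, for the $27$ roots $\beta\perp\omega$ with $\langle\beta,a\rangle=-1$. These roots must lie in $T$. But they generate $E_7$.

In the other three cases, the roots of level $h$ have barycenter $h\omega/\langle\omega,\omega\rangle$. If the level of $a$ is less than $\langle\omega,\omega\rangle/h$, one of them, say $\theta$, has $\langle\theta,a\rangle\le0$. By the maximality of $h$, we get $\theta\perp a$. Considering $y=\theta\pm\eps$ shows that all roots $\eps\perp a,\theta$ have level $0$. So again $D_6\subset T$.

This leaves only $T=A_4+A_3$ with $a$ of level $4$. Then $T$ and $a$ generate $D_5+D_3\subset D_8$. We may take $A_4=\{y_i-y_j:i,j\le5\}$ and $a=y_4+y_5$, and then $y=y_1+y_2+y_3+y_6$ violates \eqref{star}.

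So $a$ has level $h$. The roots of level $h$ form one $W(T)$-orbit, and we obtain (ii) and (iii).
\end{proof}

\subsection{The types}
By Lemma~\ref{lattice}, the reflections in the roots of $N$ induce the groups $W(E_7)$, $\mathrm{Sp}_8(\mathbb F_2)$ and $\mathrm O_8^-(\mathbb F_2)$ in the three cases below. So each listed configuration is a single type. For the reductions of root lattices modulo $2$, see \cite[Table 1]{BG}.

\begin{proposition}\label{2a1}
Let $R=2A_1$ have simple roots $a,b$, and put $u=a+b$. Then $\Delta$ is extremal if and only if it is the double of $T$, for one of the nine pairs $(T,a)$ of Lemma~\ref{nine}. In this case $P$ has finite volume.
\end{proposition}

\begin{proof}
We know that $\Delta\subset u^\perp$. The vectors $y$ in \eqref{star} are the vectors $\pm2y_l$ of the graphs of the planes spanned by $u$ and a cusp, with $l$ not on the edge of $a$. By Step 1 in the proof of Proposition~\ref{dpprop}, extremality implies that each such $l$ lies on an edge with a $u$-double lift. Conversely, such an edge puts $y_l$ into the span of the roots at the cusp. So $\Delta$ is extremal if and only if $(T_u,a)$ satisfies \eqref{star}.

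A class of $\Delta$ that is not $u$-double would give a root orthogonal to $T_u$ and $a$. There is none, since these span $E_8\otimes\Q$. The last claim was proved in \S\ref{dp}.
\end{proof}

\begin{proposition}\label{a1}
Let $R=\Z r$. Then $\Delta$ embeds in the symplectic space $r^\perp/r$. It is extremal if and only if
\begin{itemize}
\item it spans $r^\perp/r$ and has type $E_8$, $A_9$, $E_7+A_2$ or $2A_5$, or
\item for some isotropic $u\in r^\perp$, it consists of $r+u$ and the double of a system $A_7$ or $A_5+A_2$ orthogonal to $r$.
\end{itemize}
In these cases $P$ has finite volume.
\end{proposition}

\begin{proof}
By Lemma~\ref{orbit}, $\Delta\subset r^\perp\setminus\{r\}$. The classes of cusps correspond to the non-zero $p\in r^\perp/r$. Extremality means that the image of $\Delta\cap p^\perp\setminus\{p\}$ in $p^\perp/p$ is always a subsystem of rank $7$ in $E_7$. Assume this.

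Suppose that $\Delta$ spans $r^\perp/r$. Then its components span non-degenerate subspaces. Their possible types are $A_2$ in dimension $2$; $A_4,A_5$ in dimension $4$; $A_6,A_7,E_6,E_7$ in dimension $6$; and $A_8,A_9,E_8$ in dimension $8$. Taking for $p$ a root in each component in turn leaves only $A_8$, $A_9$, $E_8$, $A_7+A_2$, $E_7+A_2$ and $2A_5$. For $A_8$ and $A_7+A_2$, let $p$ be a sum of two orthogonal roots in the large component. The image is then $A_4+A_2$ or $3A_2$, of rank $6$.

If $\Delta$ does not span, then $\Delta\subset u^\perp$ for some non-zero isotropic $u\in r^\perp$. In the graphs of the planes in $r^\perp$ containing $u$, no edge is adjacent to the edge of $r$. As in Proposition~\ref{2a1}, Lemma~\ref{graph} shows that $(T_u,r)$ satisfies \eqref{star}. So it is of kind (iii), and the only possible further class of $\Delta$ is $r+u$. Choose a root $\eps\perp r$ outside $T_u$. The edge of $r$ must give a second root at both cusps over $r+\eps$, and this forces $r+u\in\Delta$.

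Conversely, for $E_8$, $E_7+A_2$, $A_9$ and $D_8+A_1$, the set $\Delta\cup\{r\}$ is the root invariant of type I, V, VII or III. Then $P$ is a facet of a rational polyhedral nef cone. So it has finite volume, and its cusps are extremal.

For $2A_5$, the systems at the cusps are $A_5+A_2$ and $2A_3+A_1$. For $D_6+A_3+A_1$, the system is $A_5+A_2$ if $f=u$ or $f.u=1$. The other cusps are extremal because of \eqref{star} and $r+u\in\Delta$. In these two cases Lemma~\ref{weyl} applies, with $V_1$ spanned by $r$ and a component $A_5$ or $D_6$.
\end{proof}

\begin{proposition}\label{a2}
Let $R=A_2$, so that $\Delta\subset N/2N$. Then $\Delta$ is extremal if and only if it has type $E_7$, $E_7+A_1$ or $A_7+A_2$. In these cases $P$ has finite volume.
\end{proposition}

\begin{proof}
The space $N/2N$ has dimension $8$ and minus type, and $N_f=E_6$. Let $\Delta$ be extremal. No non-zero isotropic $u\in N/2N$ is orthogonal to $\Delta$, by the first argument in the proof of Proposition~\ref{a4}.

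Suppose that a non-isotropic $r\in N/2N$ is orthogonal to $\Delta$. Then $\Delta\subset E_7\cup\{r\}$. At the cusps orthogonal to $r$, the roots lie in $A_5+A_1$. The second argument in that proof gives $E_7\subset\Delta$.

Otherwise $\Delta$ spans $N/2N$, and its components span non-degenerate subspaces. These have minus type for $A_2,A_4,E_6$ and plus type for $A_6,A_7,A_8,E_8$. So $\Delta$ is $A_7+A_2$, $A_6+A_2$ or $A_4+2A_2$. In the second case, let $f$ be a sum of roots from the two components. In the third, let it be a sum of roots from the two $A_2$. Both give the system $A_4+A_1$, of rank $5$.

Conversely, the systems at the cusps are $E_6$ and $A_5+A_1$ for the first two types, and $3A_2$ and $A_5+A_1$ for the third. So all three are extremal. For $E_7+A_1$ and $A_7+A_2$, apply Lemma~\ref{weyl} with $V_1$ spanned by the large component.

For $E_7$, apply Lemma~\ref{cell}, with $\Psi$ the walls of the roots of class $r$. Then $C$ is a face of the nef cone of type V, and its free facets belong to $(-2)$-curves of class $r$. Two such curves have product $2$ modulo $4$. The product is exactly $2$, since the graph of type V has only simple and double edges. The two facets would then be parallel, which contradicts extremality. So there is at most one free facet.
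\end{proof}

\section{The classification theorem}\label{class}

\begin{proof}[Proof of part {\rm(1)} and of the classification in part {\rm(2)}]
The Mordell--Weil group of an elliptic fibration acts faithfully on $X$, so (a) implies (b).

Assume (b). By Lemma~\ref{mw}, $\Delta$ is extremal. If $\rho=10$, then $\bar X$ has one of the seven types \cite[Theorem 10.1]{Ma}, and $P$ has finite volume. If $6\le\rho\le9$, then $P$ has finite volume by \S\S\ref{dp}--\ref{high}, which cover the twelve lattices of Lemma~\ref{lattice}. A Coxeter polyhedron of finite volume has finitely many facets, so (c) holds.

Assume (c). Then $\Aut(X)$ fixes an ample class. It is finite, because $X$ has no non-zero global vector fields. The curves of negative square correspond to the facets of $P$, so (d) holds as well.

Assume (d), and suppose that the fibration given by a cusp $f$ is not extremal. The set $\Phi$ is non-empty and $G$-invariant, so not all of its walls pass through $f$. As $\Phi$ is generated by the facets of $P$, some curve of negative square has positive product with $f$. Its orbit under the Mordell--Weil group is infinite, a contradiction. So (d) implies (b).

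The list in (2) now follows from \cite{Ma} and Propositions \ref{2a1}--\ref{a2}.
\end{proof}

\section{Existence over number fields}\label{exist}

\subsection{Prescribing the Galois action}
Let $M=L\oplus U(2)\cong U^2\oplus D_8$. This is the even sublattice of $I_{2,10}$, and it is the rescaled dual of the anti-invariant cohomology of a complex K3 cover. The gluing in the K3 lattice identifies $V$ with $M/2M^*$.

By the Torelli theorem and the surjectivity of the period map \cite{Na,Ni2}, the periods of Enriques surfaces are the points of the period domain of $M$ that are orthogonal to no $(-4)$-vector of $2M^*$. The root invariant is the image of the roots of $M$ orthogonal to the period.

\begin{lemma}\label{realize}
Let $S\subset M$ be a primitive negative definite sublattice without $(-4)$-vectors of $2M^*$, and let $\Delta\subset V$ be the image of its roots. Let $\Gamma\subset W(L)$ be a finite group such that no root orthogonal to $L^\Gamma$ has class in $\Delta$. Assume that the action of each element of $\Gamma$ on $V$ is induced by an isometry of $M$ preserving $S$. Then $(\Delta,\Gamma)$ is realized by an Enriques surface over a number field.
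\end{lemma}

\begin{proof}
Choose $h\in L^\Gamma$ in the positive cone, orthogonal to no root with class in $\Delta$. Let $\mathcal H'$ be the $\Q$-scheme of pairs $(Y,\varphi)$, where $Y\subset\mathbb P^n$ is an Enriques surface embedded by a complete linear system and $\varphi:L\to\Num(Y)$ is an isometry taking $4h$ to the hyperplane class. It is \'etale over the Hilbert scheme, and $\Gamma$ acts freely on it over the Hilbert scheme.

Consider the periods orthogonal to $S$, but to no other root and to no $(-4)$-vector of $2M^*$. They form two connected complex manifolds, which are complex conjugate. Each such period determines a pair $(Y,\varphi)$ with root invariant $\Delta$, up to projective equivalence. So the Zariski closure $\mathcal Z$ of the set of these pairs is an irreducible variety over $\R$. By our assumption it is stable under $\Gamma$. The universal surface over the field $\R(\mathcal Z)^\Gamma$ then has Galois image $\Gamma$.

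In a family over an irreducible base, the root invariant is constant on a dense open set. Indeed, nodal roots stay nodal under specialization. Up to nodal reflections, each of the finitely many other non-isotropic classes contains a root orthogonal to an ample class, and ampleness is an open condition. So our surface has root invariant $\Delta$. Now descend it to a finitely generated field, spread it out, and apply Hilbert's irreducibility theorem.
\end{proof}

The lemma applies in the following situation. Let $\Delta$ be a parabolic subsystem of the root invariant $\Delta_0$ of a complex Enriques surface $Y$. Suppose that $\Gamma$ preserves $\Delta$ and acts on $V$ through the group $G_Y$ generated by $\Aut(Y)$ and the reflections in $\Delta_0$. Then we can take for $S$ the primitive lattice spanned by the corresponding roots.

\subsection{The $25$ types}
The seven types with $\rho=10$ exist over $\Q$ by \cite[Corollary 11.5]{Ma}. The types $E_8$, $E_7+A_2$, $A_9$, $D_8+A_1$, $E_7$ and $E_7+A_1$ arise from the types I, V, VII, III, V and V, with $R$ a component of $\Delta_0$ and $\Gamma=W(R)$.

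\smallskip
\emph{The types with $R=2A_1$, other than $D_6+A_3$.}
Here $\Gamma=\langle s_as_b\rangle$. By Lemma~\ref{nine}, $\Delta$ is parabolic in the double $\Delta_0$ of $T'=A_8$, $2A_4$ or $A_7+A_1$. The isometries of $V$ that fix $u$ and act trivially on $u^\perp/u$ form a group $\mathcal E\cong E_8/2E_8$, in which $s_\delta s_{\delta+u}$ corresponds to $\delta$. It suffices to show that $\mathcal E\subset G_Y$.

For types II and IV this holds because $T'$ has odd index in $E_8$. For type III, the reflections give a subgroup of index $2$ in $\mathcal E$. The stabilizer of $T'$ in $W(E_8)$ is $\pm W(T')$. So it is enough to find an automorphism exchanging the two components $A_1$ of $\Delta_0$.

The surface has a fibration with two double fibers $\mathrm I_4$ and two simple fibers $\mathrm I_2$. The former give the maximal subsystem $2D_4\subset D_8$, so the latter give the two components $A_1$. The automorphism $s\mapsto\sqrt{-1}\,s$ of \cite[Remark 5.2]{Ma} exchanges the two fibers $\mathrm I_2$.

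\smallskip
\emph{The types $D_6+A_3+A_1$ and $D_6+A_3$.}
Take $D_6\oplus D_3\subset D_9\subset L$, with $D_9$ primitive. Put $v=y_1+\dots+y_6$, and let $e,e'$ be the standard basis of $U(2)$. Let $S\subset L\oplus U(2)$ be spanned by the vectors $\alpha-\frac12(\alpha.v)e$ with $\alpha\in D_6\oplus D_3$, and by the root $v+e+e'$, which is orthogonal to them.

This lattice is primitive. A $(-4)$-vector of $2M^*=2L\oplus U(2)$ has odd coefficients at $e$ and $e'$. There is none in $S$, since $v$ is not congruent to a root of $D_9$ modulo $2$. With $u=2y_1$ and $r=v+u$, the image of the roots of $S$ is the type $D_6+A_3+A_1$.

The element $-1\in W(D_6)$ acts on $V$ as $s_rs_v$. Hence both $s_r$ and $s_rs_v$ are induced by $W(S)$. The first gives the type $D_6+A_3+A_1$. The second gives the type $D_6+A_3$, with $a=r$ and $b=v$.

\smallskip
\emph{The type $A_7+A_2$.}
Take $S=A_2\oplus A_7\subset U^2\oplus D_8$, with $A_7=\{y_i-y_j\}$. It contains no $(-4)$-vector of $2M^*$. The orthogonal complement of $A_2$ in $U^2$ is a positive definite copy of $A_2$. Its Weyl group fixes $S$ and induces $W(R)$ on $V$.

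\smallskip
\emph{The type $2A_5$.}
Write $I_{2,10}=I_{1,4}\oplus I_{1,4}\oplus\Z\eps_1\oplus\Z\eps_2$. It contains with index $2$ the orthogonal sum of two lattices $M_\pm=I_{1,4}\oplus\Z(\eps_1\pm\eps_2)$. Each $M_\pm$ is isometric to the complement of a root of $E_6$ in the Picard lattice of a cubic surface, so it contains a primitive $A_5$. Let $S$ be the sum of these two lattices $A_5$.

The only possible glue vectors of $S$ in $I_{2,10}$ have odd norm at least $3$. So $S$ is primitive in $M$, and it has no $(-4)$-vector of $2M^*$, since such a vector is twice a $(-1)$-vector of $I_{2,10}$.

The map that is $-1$ on $M_+$ and $1$ on $M_-$ preserves $I_{2,10}$ and $S$. It acts on $V$ as the reflection in $r=\eps_1+\eps_2$, and it fixes $\Delta$ pointwise. So $r$ is orthogonal to $\Delta$, and $r\notin\Delta$. Lemma~\ref{realize} applies with $\Gamma=\langle s_r\rangle$.

This completes the proof of part (2) of the Main Theorem.

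\subsection{The example of Picard rank $5$}
We use the notation of \S\ref{dp} with $m=2$. Thus $I=I'\oplus\Z\eps_1\oplus\Z\eps_2$, where $I'$ has basis $\ell,e_1,\dots,e_7$ and $K=-3\ell+\sum e_i$. Put $e=e_1+\dots+e_4$. Let $\Gamma$ be generated by the map negating $\eps_1,\eps_2$ and by the double transpositions of $e_1,\dots,e_4$. Then $R=A_3+2A_1$, and $N_\Q$ has basis $\ell,e,e_5,e_6,e_7$.

Identify $u^\perp/u$ with $E_8/2E_8$, where $E_8=(K+\eps_1)^\perp\subset I'\oplus\Z\eps_1$. Let $T\subset E_8$ be generated by the roots $y-\eps_1$, where $y$ is one of the five lines
\begin{equation}\label{five}
e_5,\qquad e_6,\qquad 2\ell-e-e_5,\qquad 2\ell-e-e_6,\qquad \ell-e_5-e_6 .
\end{equation}
Then $T=A_3+A_1$, and its other roots are $\pm(e_5-e_6)$ and $\pm(2\ell-e-e_5-e_6)$. Let $\Delta$ consist of the double of $T$ and the two classes $e_1+e_2$ and $e_3+e_4$. This set is closed, $\Gamma$-stable, of type $D_4+4A_1$, and contains no root of $R$.

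\smallskip
\emph{Existence.} The roots
\[
e_1-e_2,\ \ e_2-e_3,\ \ e_3-e_4,\ \ \ell-e_4-e_5-e_7,\ \ e_5-e_6,\ \ e_6-\eps_1,\ \ 2\ell-e-e_5-e_6
\]
form, up to signs, a chain $A_7$ orthogonal to $\ell-e_5-e_6-\eps_1$. The double $\Delta_0$ of this system $A_7+A_1$ is the root invariant of type III. It contains $\Delta$ as a parabolic subsystem, which meets $D_8$ in $D_4+A_1+A_1$. The group $\Gamma$ acts on $V$ through $\mathcal E$ and reflections in $\Delta_0$. So $(\Delta,\Gamma)$ is realized by a surface $X$ over a number field.

\smallskip
\emph{The nef cone.} Define $\Psi$ by the $(-1)$-vectors $x\in I'$, as in \S\ref{dp}. If $x$ gives a hyperplane, then either $x\perp A_3$, or the $W(A_3)$-orbit of $x$ consists of four orthogonal vectors. In the second case we speak of a \emph{quadruple wall}. Its reflection is induced by the product of the four reflections.

The quadruple walls are exactly the walls of roots of class $e_1+e_2$ or $e_3+e_4$. To see this, let $c$ be $e_1-e_2$ or $e_3-e_4$. Two members of a quadruple differ by $c$, and their sum is a root of class $c+u$. Conversely, a visible root $\delta$ of class $c+u$ is orthogonal to $c$, $\eps_1$ and $\eps_2$. Then $(\delta+c)/2+\eps_1$ lies in $L_u$, so $(\delta+c)/2$ is a $(-1)$-vector of $I'$ with the same wall. Hence Lemma~\ref{cell} applies with $\Phi'=\Phi$.

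The chamber $Q\cap N_\R$ of $\Psi$ is bounded by quadruple walls and by the twelve lines orthogonal to $A_3$. These lines are $e_7$, the five lines \eqref{five}, and their images under $y\mapsto-K-y$. Since $K+\eps_1+\eps_2$ is characteristic, the wall of a line $y$ lies in $\Phi$ if and only if $y-\eps_1$ or $-K-y-\eps_1$ lies in $T$. This fails exactly for $x=e_7$ and $x'=-K-e_7$.

The system $T_0$ consists of $\pm(e_5-e_6)$ and $\pm(2\ell-e-e_5-e_6)$, and it is orthogonal to $x$ and $x'$. So the cell $C$, which has finite volume, has exactly two free facets, $x$ and $x'$. As $x.x'=2$, the product $g=s_xs_{x'}$ is hyperbolic, with eigenvalues $7\pm4\sqrt3$. By Lemma~\ref{cell}, it generates a subgroup of finite index in the stabilizer of $P$ in $\mathrm O(N)$.

\begin{proof}[Proof of part {\rm(3)}]
The lattice $N$ is indefinite of rank $5$, so $X$ has elliptic fibrations. No non-trivial power of $g$ fixes a cusp. Since $\Aut(X)$ acts on $N$ with finite kernel, all elliptic fibrations of $X$ are extremal.

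A power of $g$ lies in $G$. It preserves the nodal roots and $P$, hence the ample cone of $\bar X$. An isometry that preserves the ample cone and is trivial modulo $2$ is induced by an automorphism of $\bar X$ (see \cite{Na} or \cite[\S3]{BMS}). Our isometry commutes with $\Gamma$. So the Galois conjugates of this automorphism differ from it by elements of the finite group of numerically trivial automorphisms, and a further power is defined over the ground field. Thus $\Aut(X)$ is infinite.
\end{proof}

\begin{thebibliography}{MMV}

\bibitem[Bo]{Bo} R.~Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. 132 (1998), 491--562.

\bibitem[BG]{BG} S.~Brandhorst and V.~Gonz\'alez-Alonso, \emph{Orbits of smooth rational curves on Enriques surfaces}, arXiv:2507.07516.

\bibitem[BMS]{BMS} S.~Brandhorst, G.~Martin and T.~Schnieders, \emph{The cone conjecture for Enriques surfaces in any characteristic}, arXiv:2604.05827.

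\bibitem[BLL]{BLL} M.~Bright, A.~Logan and R.~van Luijk, \emph{Finiteness results for K3 surfaces over arbitrary fields}, arXiv:1810.04905.

\bibitem[Do]{Do} I.~Dolgachev, \emph{On automorphisms of Enriques surfaces}, Invent. Math. 76 (1984), 163--177.

\bibitem[KKM]{KKM} T.~Katsura, S.~Kond\=o and G.~Martin, \emph{Classification of Enriques surfaces with finite automorphism group in characteristic $2$}, arXiv:1703.09609.

\bibitem[KS]{KS} T.~Katsura and M.~Sch\"utt, \emph{Normal forms for quasi-elliptic Enriques surfaces and applications}, \'Epijournal G\'eom. Alg\'ebrique 8 (2024), Article 8.

\bibitem[Ko1]{Ko} S.~Kond\=o, \emph{Enriques surfaces with finite automorphism groups}, Japan. J. Math. 12 (1986), 191--282.

\bibitem[Ko2]{Ko2} S.~Kond\=o, \emph{Coble surfaces with finite automorphism group}, arXiv:2102.00591.

\bibitem[Ma]{Ma} G.~Martin, \emph{Enriques surfaces with finite automorphism group in positive characteristic}, Algebr. Geom. 6 (2019), 592--649. Numbering as in arXiv:1703.08419.

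\bibitem[MMV]{MMV} G.~Martin, G.~Mezzedimi and D.~C.~Veniani, \emph{Enriques surfaces of zero entropy}, arXiv:2406.18407.

\bibitem[Na]{Na} Y.~Namikawa, \emph{Periods of Enriques surfaces}, Math. Ann. 270 (1985), 201--222.

\bibitem[Ni1]{Ni1} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. 14 (1980), 103--167.

\bibitem[Ni2]{Ni2} V.~V.~Nikulin, \emph{On a description of the automorphism groups of Enriques surfaces}, Soviet Math. Dokl. 30 (1984), 282--285.

\bibitem[Ni3]{Ni3} V.~V.~Nikulin, \emph{Elliptic fibrations on K3 surfaces}, Proc. Edinb. Math. Soc. 57 (2014), 253--267.

\bibitem[Vi]{Vi} E.~B.~Vinberg, \emph{Some arithmetical discrete groups in Loba\v{c}evski\u{\i} spaces}, in: Discrete subgroups of Lie groups and applications to moduli, Oxford Univ. Press, 1975, 323--348.

\end{thebibliography}
\end{document}
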